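\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Inner Variations and Energy-Minimizing Maps]{Inner Variations and Energy-Minimizing Mappings of Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Croke and Hoisington which bounds the $p$-energy of a mapping of real projective space from below and identifies the cases of equality. One first variation in the domain replaces the Blaschke conjecture and the regularity theory of harmonic maps, and removes the hypothesis that the mapping be a smooth immersion when $p=1$. We also give short proofs of the companion theorems for complex and quaternionic projective spaces, the latter with a larger constant which is optimal for $p=4$.
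\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Statement of Results:} Our main purpose is to give a simple proof of the following theorem about the $p$-energy $E_p(F)=\int|dF|^p$. It is due to Croke \cite{Cr} for $p=2$ and to Hoisington \cite[Theorem 1.1]{Ho1} in general, except that the equality case for $p=1$ was previously established only for smooth immersions.

\begin{theorem}\label{real}
Let $n\geq2$, let $g_0$ be the metric of curvature $1$ on $\R P^n$, and let $F:(\R P^n,g_0)\to(M,g)$ be a Lipschitz mapping to a Riemannian manifold. Let $L^\star$ be the infimal length of a loop freely homotopic to $F|_{\R P^1}$, and $\sigma(n)$ the volume of the unit $n$-sphere. Then for every $p\geq1$,
\begin{equation}\label{real_eqn}
E_p(F)\geq\frac{\sigma(n)}{2}\left(\frac{\sqrt n}{\pi}L^\star\right)^p.
\end{equation}
If equality holds for one $p\geq1$, then $F$ is smooth and totally geodesic, $F^*g=(L^\star/\pi)^2g_0$, and equality holds for every $p\geq1$.
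\end{theorem}

Thus a mapping which attains the bound is a homothety onto an immersed totally geodesic submanifold, or is constant if $L^\star=0$. The statement in \cite{Ho1} has $2\sqrt n$ in place of $\sqrt n$. This is a misprint: the identity mapping attains (\ref{real_eqn}), and (\ref{real_eqn}) is the bound proven in \cite{Ho1} and stated, with the energy halved, in \cite[Theorem 1.4]{Ho2}.

The averaging lemma behind Theorem \ref{real} also leads quickly to the other principal results of \cite{Ho1}. The next statement contains Theorems 1.2, 1.4 and 4.1 of that paper. On $\C P^N$ and $\HH P^N$, the canonical metric $g_0$ is scaled to have maximal curvature $4$.

\begin{theorem}\label{complex}
Let $F:(\C P^N,g_0)\to(M,g)$ be Lipschitz, and let $A^\star$ be the infimal area of a Lipschitz mapping freely homotopic to $F|_{\C P^1}$. Then for every $p\geq2$,
\begin{equation}\label{complex_eqn}
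E_p(F)\geq\frac{\pi^N}{N!}\left(\frac{2N}{\pi}A^\star\right)^{\frac p2}.
\end{equation}
Suppose equality holds for one $p\geq2$. Then it holds for $p=2$, both for $F$ and for its restriction to each linear subspace. Moreover:
\begin{enumerate}
\item $F$ is smooth, $F^*g$ is Hermitian, and its associated $2$-form is closed. Where $dF$ is injective, $F^*g$ is therefore K\"ahler; there $F$ is a minimal immersion, and each of its shape operators has a unitary eigenbasis.
\item If $p>2$, then $F^*g=(A^\star/\pi)g_0$ and equality holds for every $p\geq2$.
\item If $M$ is a compact, simply connected K\"ahler manifold and $F_*[\C P^1]\in H_2(M;\Z)$ is represented by a holomorphic (antiholomorphic) mapping of $\C P^1$, then $F$ is holomorphic (antiholomorphic).
\end{enumerate}
\end{theorem}

For quaternionic projective space, the simpler argument gives a better estimate.

\begin{theorem}\label{quat}
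Let $N\geq2$, let $F:(\HH P^N,g_0)\to(M,g)$ be Lipschitz, and let $V^\star$ be the infimal $4$-volume of a Lipschitz mapping freely homotopic to $F|_{\HH P^1}$. Then for every $p\geq4$,
\begin{equation}\label{quat_eqn}
E_p(F)\geq\frac{\pi^{2N}}{(2N+1)!}\left(\frac{32N(2N+1)}{\pi^2}V^\star\right)^{\frac p4}.
\end{equation}
For $p=4$, the right-hand side is the infimum of the energy in the homotopy class of the identity mapping of $\HH P^N$.
\end{theorem}

Theorem 1.5 of \cite{Ho1} is a strict inequality of this form for nonconstant $F$ and closed $M$. Its constant is $\frac{N}{2N-1}<1$ times ours, and in place of $V^\star$ it has the least mass $B^\star$ of an integral cycle in the class $F_*[\HH P^1]$. Since $B^\star\leq V^\star$, and since nonconstant mappings have positive energy, it follows from Theorem \ref{quat}.

\subsection*{Earlier Proofs and the Blaschke Conjecture:} Averaging over projective lines is Croke's idea, and our derivations of (\ref{real_eqn}) and (\ref{complex_eqn}) are condensed forms of those in \cite{Cr,Ho1}. The depth of the earlier proof of Theorem \ref{real} lies in the equality case. For $p=1$ and $F$ a smooth immersion, it is shown in \cite{Ho1} that $F^*g$ is a Blaschke metric. The solution of the Blaschke conjecture by Green, Berger, Kazdan and Yang (see \cite{Bes}) makes this metric round, and the classification of conformal transformations of the sphere finishes the argument. For $p>1$, a separate argument uses the smoothness of continuous weakly harmonic maps. The later treatment in \cite{Ho2} also relies on the Blaschke conjecture and keeps the immersion hypothesis.

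We use none of these results for Theorem \ref{real}, and we treat all $p$ together. Equality makes $F$ a weakly conformal minimizer of $E_1$. Since $E_1$ is not conformally invariant in dimensions $n\geq2$, varying $F$ by diffeomorphisms of the domain forces its conformal factor to be constant. This mechanism goes back to Baird and Eells \cite{BE}, who used it to show that weakly conformal harmonic maps are homothetic in dimensions above two; see \cite{Ta} for $p$-harmonic maps. What we add is that it applies here, at $p=1$, with no regularity beyond the Lipschitz condition. Smoothness then comes from the exponential map.

In Theorem \ref{complex}, the strengthenings of \cite{Ho1} are known: the closedness of the $2$-form for all $N$ follows from work of Ohnita \cite{Oh}, and part (2) is in \cite[Theorem 1.3]{Ho2}. We prove them directly, using standard elliptic regularity. In Theorem \ref{quat}, one fourth moment on a sphere replaces the twistor fibration and the families of frames and complex projective planes in \cite{Ho1}. We have not found the resulting constant in the literature.

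\subsection*{Outline and Notation:} Section \ref{energies} contains the averaging lemma. Sections \ref{reals}, \ref{complexes} and \ref{quaternions} prove the three theorems and are independent of one another. We write $\avg$ for a mean value, $UX$ for the unit tangent bundle of $X$ and $U_x$ for its fibre at $x$. The norm $|A|$ of a linear map is the Hilbert--Schmidt norm, and $\Jac A$ is the product of its singular values.

\section{Energy Functionals of Mappings}\label{energies}

\begin{definition}
For $p\geq1$, the $p$-energy of a Lipschitz mapping $F:X\to M$ of Riemannian manifolds is $E_p(F)=\int_X|dF|^p$. Its volume, counted with multiplicity, is $\Vol(F)=\int_X\Jac dF$.
\end{definition}

Both integrands exist almost everywhere by Rademacher's theorem. Diagonalizing $F^*g$ at a point $x$ of differentiability gives
\begin{equation}\label{trace}
\avg_{u\in U_x}|dF(u)|^2=\frac{|dF_x|^2}{\dim X}.
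\end{equation}

Now let $X$ be $\R P^n$ with $n\geq2$, $\C P^N$ or $\HH P^N$, and let $G$ be $SO(n+1)$, $U(N+1)$ or $Sp(N+1)$, with its Haar probability measure $dk$. The group $G$ is connected, acts by isometries which preserve the family of projective lines, and is transitive on $UX$. Fix a line $P$; its volume is $\pi$, $\pi$ or $\pi^2/6$ in the three cases. Each $u\in UX$ is tangent to exactly one line, and we write $\Lambda(u)$ for the tangent space of that line at the base point of $u$.

\begin{lemma}[cf. \cite{Cr}]\label{average}
Let $F:X\to M$ be Lipschitz, and let $V^\star$ be the infimal volume of a Lipschitz mapping homotopic to $F|_P$. Then
\[
\avg_{u\in UX}\Jac\big(dF|_{\Lambda(u)}\big)=\frac1{\Vol(P)}\int_G\Vol(F\circ k|_P)\,dk\geq\frac{V^\star}{\Vol(P)}.
\]
\end{lemma}

\begin{proof}
Fix $y\in P$ and a unit vector $u_0\in T_yP$. By transitivity, $k\mapsto ku_0$ carries $dk$ to the normalized measure on $UX$. Hence $F$ is differentiable at $ky$ for almost every $k$, and the left-hand side equals $\int_G\Jac\big(d(F\circ k)|_{T_yP}\big)\,dk$. Averaging over $y\in P$ and applying Fubini's theorem gives the identity. The inequality holds because $G$ is connected, so that each $F\circ k|_P$ is homotopic to $F|_P$.
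\end{proof}

\section{Real Projective Space}\label{reals}

\begin{proof}[Proof of Theorem \ref{real}]
Put $X=\R P^n$, $\lambda=L^\star/\pi$ and $\varphi=|dF|/\sqrt n$. We apply in turn Lemma \ref{average}, the Cauchy--Schwarz inequality on each $U_x$ together with (\ref{trace}), and H\"older's inequality:
\begin{equation}\label{real_chain}
\lambda\leq\avg_{u\in UX}|dF(u)|\leq\avg_X\varphi\leq\Big(\avg_X\varphi^p\Big)^{1/p}.
\end{equation}
Since $\Vol(X)=\sigma(n)/2$, this proves (\ref{real_eqn}).

Suppose equality holds for some $p\geq1$, so that it holds throughout (\ref{real_chain}). The second equality says that, for almost every $x$, we have $|dF_x(v)|=\varphi(x)|v|$ for all $v\in T_xX$. Also $\avg\varphi=\lambda$, so $F$ attains (\ref{real_eqn}) for $p=1$. As $L^\star$ is a homotopy invariant, $F$ minimizes $E_1$ among Lipschitz mappings in its homotopy class.

\medskip
\noindent\emph{The function $\varphi$ is constant.} Let $Y$ be a smooth vector field on $X$ with flow $\Phi_t$. By conformality and a change of variables,
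\[
E_1(F\circ\Phi_t)=\int_X(\varphi\circ\Phi_t)\,|d\Phi_t|=\int_X\varphi\cdot\big(|d\Phi_t|\circ\Phi_{-t}\big)\Jac d\Phi_{-t}.
\]
Uniformly on $X$, we have $|d\Phi_t|^2=n+2t\dv Y+O(t^2)$ and $\Jac d\Phi_{-t}=1-t\dv Y+O(t^2)$. Therefore
\begin{equation}\label{variation}
E_1(F\circ\Phi_t)=E_1(F)+t\sqrt n\left(\frac1n-1\right)\int_X\varphi\dv Y+O(t^2).
\end{equation}
Since $t=0$ is a minimum and $n\geq2$, we get $\int_X\varphi\dv Y=0$ for every $Y$. The distributional gradient of $\varphi$ thus vanishes, and $\varphi=\lambda$ almost everywhere.

\medskip
\noindent\emph{The mapping $F$ takes geodesics to geodesics.} Let $c$ be a minimizing segment in $X$. By Fubini's theorem, as in Lemma \ref{average}, the length of $F\circ k\circ c$ is $\lambda$ times that of $c$ for almost every $k\in G$. Letting $k$ tend to the identity shows that $F$ is $\lambda$-Lipschitz.

Let $\gamma:\R/\pi\Z\to X$ be any unit-speed geodesic. The loop $F\circ\gamma$ has speed at most $\lambda$ and length at least $L^\star=\pi\lambda$. It therefore has constant speed $\lambda$ and is a shortest loop in its free homotopy class. Its short arcs minimize distance, since otherwise we could shorten it inside a convex ball. So $F\circ\gamma$ is a geodesic of speed $\lambda$.

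At any point $x$ where $F$ is differentiable, it follows that
\[
F(\exp_xv)=\exp_{F(x)}\big(dF_x(v)\big)\qquad\text{for all }v\in T_xX.
\]
Hence $F$ is smooth on the open ball of radius $\pi/2$ about $x$. Such points $x$ are dense, so $F$ is smooth everywhere. It sends unit-speed geodesics to geodesics of speed $\lambda$, so it is totally geodesic and $F^*g=\lambda^2g_0$. This last identity gives equality in (\ref{real_eqn}) for every $p\geq1$.
\end{proof}

\begin{remark}
The coefficient in (\ref{variation}) vanishes for $n=1$, where rigidity fails: all diffeomorphisms of a circle have the same $1$-energy. Also, a nonconstant mapping attaining (\ref{real_eqn}) need not be injective, as the double covering of the lens space $S^3/\Z_4$ by $\R P^3$ shows.
\end{remark}

\section{Complex Projective Space}\label{complexes}

\begin{proof}[Proof of Theorem \ref{complex}]
Put $X=\C P^N$ and $a=A^\star/\pi$, and let $I$ be the complex structure of $X$. A linear map $A$ of a Euclidean plane satisfies $\Jac A\leq\frac12|A|^2$, with equality exactly when it is weakly conformal. Lemma \ref{average}, (\ref{trace}) and H\"older's inequality thus give
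\begin{equation}\label{complex_chain}
\begin{split}
a\leq\avg_{u\in UX}\Jac\big(dF|_{\Lambda(u)}\big)&\leq\avg_{u\in UX}\frac{|dF(u)|^2+|dF(Iu)|^2}{2}\\
&=\frac1{2N}\avg_X|dF|^2\leq\frac1{2N}\Big(\avg_X|dF|^p\Big)^{2/p}.
\end{split}
\end{equation}
Since $\Vol(X)=\pi^N/N!$, this proves (\ref{complex_eqn}).

Suppose equality holds for some $p\geq2$. Then it holds throughout (\ref{complex_chain}), so $F$ minimizes $E_2$ in its homotopy class. In local coordinates on $M$ it is a weak solution of $\Delta F^i=-\Gamma^i_{jk}(F)\langle\nabla F^j,\nabla F^k\rangle$. The right-hand side is bounded, so interior $L^q$ estimates give $F\in C^{1,\beta}$ for $\beta<1$, and Schauder estimates give $F\in C^\infty$ \cite[Chapters 6 and 9]{GT}.

By continuity, the first two equalities in (\ref{complex_chain}) now say that the restriction of $F$ to every line has area $A^\star$ and is weakly conformal. These properties pass to linear subspaces, and give equality for $p=2$ on each of them.

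\medskip
\noindent(1) Conformality on lines means that $h=F^*g$ is Hermitian. On each line $F$ has energy $2A^\star$, the least possible in its homotopy class, and so is harmonic. Lines are totally geodesic, so $\alpha=\nabla dF$ satisfies $\alpha(u,u)+\alpha(Iu,Iu)=0$ for every $u$. By polarization,
\begin{equation}\label{pluri}
\alpha(Iv,Iw)=-\alpha(v,w).
\end{equation}
In holomorphic coordinates on $X$, with $F_i=dF(\partial/\partial z^i)$ and $g$ extended complex bilinearly, (\ref{pluri}) reads $\nabla_kF_{\bar\jmath}=0$. Hence
\[
\partial_kh_{i\bar\jmath}=\partial_k\,g(F_i,F_{\bar\jmath})=g(\nabla_kF_i,F_{\bar\jmath})
\]
is symmetric in $i$ and $k$. This says that $\omega=h(I\cdot,\cdot)$ is closed.

Where $F$ is an immersion, its second fundamental form is the normal part of $\alpha$. By (\ref{pluri}), each shape operator $S$ anticommutes with $I$, so $I$ exchanges its eigenspaces for $\mu$ and $-\mu$. Thus $S$ has trace zero. Orthonormal bases of the eigenspaces with $\mu>0$, their images under $I$, and a unitary basis of $\ker S$ together form a unitary eigenbasis.

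\medskip
\noindent(2) If $p>2$, equality in H\"older's inequality gives $|dF|^2\equiv2Na$. The eigenvalues $a_1,\dots,a_N\geq0$ of the Hermitian form $h$ therefore have sum $Na$ at each point. Let $\omega_0$ be the K\"ahler form of $g_0$. The closed forms $\omega$ and $a\omega_0$ both have integral $A^\star$ over a line, so they are cohomologous and $\int_X\omega^N=a^N\int_X\omega_0^N$. In other words, $a_1\cdots a_N$ has mean $a^N$. By the arithmetic-geometric mean inequality, $a_1=\dots=a_N=a$ everywhere. So $h=ag_0$, which gives equality for every $p\geq2$.

\medskip
\noindent(3) We use the identity underlying Lichnerowicz's theorem \cite{Li}. Let $I_M$ and $\Omega$ be the complex structure and K\"ahler form of $M$, and let $f:\C P^1\to M$ be a holomorphic representative of $F_*[\C P^1]$. By the Hurewicz theorem, $f$ is homotopic to the restriction of $F$ to any line $P$. Hence $A^\star\leq\Vol(f)=\int_PF^*\Omega$. With $u$ a unit tangent vector at each point of $P$,
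\[
\int_P|dF(Iu)-I_M\,dF(u)|^2=E_2(F|_P)-2\int_PF^*\Omega\leq2A^\star-2A^\star=0.
\]
Every $u\in UX$ is tangent to a line, so $F$ is holomorphic. For the antiholomorphic case, replace $I_M$ by $-I_M$.
\end{proof}

\section{Quaternionic Projective Space}\label{quaternions}

Let $X=\HH P^N$. A unit vector $z\in\HH^{N+1}$ representing $x\in X$ identifies $T_xX$ with the quaternionic orthogonal complement $z^\perp\cong\HH^N$, and then $\Lambda(u)=u\HH$. A standard Gaussian vector in $\R^m$ has a norm whose fourth moment is $m(m+2)$, and which is independent of its direction. Comparing $m=4$ with $m=4N$, we find that the first quaternionic coordinate $u_1$ of a unit vector $u\in\HH^N$ satisfies
\begin{equation}\label{moment}
\kappa:=\avg_{|u|=1}|u_1|^4=\frac{4\cdot6}{4N(4N+2)}=\frac3{N(2N+1)}.
\end{equation}

\begin{lemma}\label{quat_lemma}
Every real linear map $A:\HH^N\to\R^m$ satisfies
\[
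\avg_{|u|=1}\Jac(A|_{u\HH})\leq\frac\kappa{16}|A|^4.
\]
Equality holds if $|Av|=s|v_1|$ for some $s\geq0$ and all $v$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_m\in\HH^N$ be the rows of $A$ and $\Pi_u$ the orthogonal projection onto $u\HH$. The arithmetic-geometric mean inequality gives
\[
\sqrt{\Jac(A|_{u\HH})}\leq\frac14\big|A|_{u\HH}\big|^2=\frac14\sum_i|\Pi_ub_i|^2.
\]
By (\ref{moment}) and $Sp(N)$-invariance, $u\mapsto|\Pi_ub_i|^2$ has $L^2$ norm $\sqrt\kappa\,|b_i|^2$ for the normalized measure on the sphere. The triangle inequality in $L^2$ now proves the bound. If $|Av|=s|v_1|$, then $\Jac(A|_{u\HH})=s^4|u_1|^4$ and $|A|^4=16s^4$, so equality holds.
\end{proof}

The last assertion of Theorem \ref{quat} is proven by compressing $X$ toward a line, in the spirit of \cite{Wh} and of the determination of the infimal $2$-energy on $\C P^N$ in \cite{Ho2}.

\begin{proof}[Proof of Theorem \ref{quat}]
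Lemmas \ref{average} and \ref{quat_lemma} and H\"older's inequality give
\begin{equation}\label{quat_chain}
\frac{6V^\star}{\pi^2}\leq\frac\kappa{16}\avg_X|dF|^4\leq\frac\kappa{16}\Big(\avg_X|dF|^p\Big)^{4/p}.
\end{equation}
Since $\Vol(X)=\pi^{2N}/(2N+1)!$, this is (\ref{quat_eqn}).

Quaternionic lines minimize volume in their homology class \cite{Ber}, so $V^\star=\pi^2/6$ for the identity mapping. It remains to find mappings homotopic to the identity for which $\avg|dF|^4$ tends to $16/\kappa$.

For $0\leq\varepsilon\leq1$, let $F_\varepsilon$ be induced by $T_\varepsilon=\mathrm{diag}(1,1,\varepsilon,\dots,\varepsilon)$. For $\varepsilon>0$ it is homotopic to the identity and takes lines diffeomorphically to lines. The identity in Lemma \ref{average} then gives
\begin{equation}\label{one}
\avg_{u\in UX}\Jac\big(dF_\varepsilon|_{\Lambda(u)}\big)=1.
\end{equation}
At the point represented by a unit vector $z$ with $T_0z\neq0$, the vector $dF_\varepsilon(v)$ is the component of $T_\varepsilon v/|T_\varepsilon z|$ orthogonal to $(T_\varepsilon z)\HH$. Thus $dF_\varepsilon$ has operator norm at most $|T_0z|^{-1}$ and converges to $dF_0$. The function $|T_0z|^{-4}$ is integrable on the sphere, because $T_0$ has real rank $8$. By dominated convergence, (\ref{one}) also holds for $\varepsilon=0$, and $\avg|dF_\varepsilon|^4\to\avg|dF_0|^4$.

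Finally, $dF_0$ is $\HH$-linear of quaternionic rank one, so $|dF_0(v)|=s|v_1|$ in a suitable orthonormal basis at each point. The equality case of Lemma \ref{quat_lemma} and (\ref{one}) give $\avg|dF_0|^4=16/\kappa$.
\end{proof}

\end{document}
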